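\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\fS{\mathfrak S}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cU{\mathcal U}
\newcommand\cL{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\pin{\boldsymbol\pi_{\tau,n}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}

\title[Random permutations avoiding a pattern with two layers]
{Patterns in random permutations avoiding a pattern with two layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
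Let $\tau$ be a direct sum of two decreasing permutations, such as $132$,
$1432$ or $2143$. We show that the number of occurrences of any
$\tau$-avoiding pattern $\sigma$ in a uniformly random $\tau$-avoiding
permutation of length $n$, divided by an explicit power of $\sqrt n$,
converges in distribution and with all moments. The limit is a strictly
positive functional of the eigenvalues of a traceless Hermitian Brownian
bridge of order $|\tau|-1$. This extends Janson's theorem for $\tau=132$ to
forbidden patterns of every length.
\end{abstract}

\maketitle

\section{Introduction}

Write $\fS_n$ for the set of permutations of $[n]:=\{1,\dots,n\}$. For
$\sigma\in\fS_k$ and $\pi\in\fS_n$, let $n_\sigma(\pi)$ be the number of
\emph{occurrences} of $\sigma$ in $\pi$, that is, of subsequences of $\pi$
whose terms are in the same relative order as those of $\sigma$. The
permutation $\pi$ \emph{avoids} $\tau$ if $n_\tau(\pi)=0$. We denote the set
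of such $\pi\in\fS_n$ by $\fS_n(\tau)$, and put
$\fS_*(\tau):=\bigcup_{n\ge1}\fS_n(\tau)$.

Let $\pin$ be uniformly distributed on $\fS_n(\tau)$. Our subject is the
asymptotic distribution of $n_\sigma(\pin)$ for fixed $\tau$ and $\sigma$.
Janson \cite{J132} found it for $\tau=132$. He proved that for every
$\sigma\in\fS_*(132)$, the count divided by $n^{(|\sigma|+D(\sigma))/2}$
converges, with all moments, to a positive functional of a Brownian
excursion; here $D(\sigma)$ is the number of descents, including one at the
last index. He later treated $\tau=321$ \cite{J321}, which by symmetry
completes the case $|\tau|=3$, and sets of several forbidden patterns of
length 3 \cite{Jmult}. The case $|\tau|\ge4$ is posed as an open problem in
\cite{J321}.

For longer $\tau$, the closest earlier results concern the shape of $\pin$.
Let $I_k:=1\dotsm k$ and $J_k:=k\dotsm1$, and let $\oplus$ denote the direct
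sum. Hoffman, Rizzolo and Slivken \cite{HRS} split a random
$J_{d+1}$-avoiding permutation into $d$ increasing sequences, and showed that
their deviations from the diagonal converge to the eigenvalues of a traceless
Hermitian Brownian bridge. Using this, Hohmeier and Slivken \cite{HS} proved
that for $\tau=J_a\oplus I_c\oplus J_b$, with $a,b\ge1$ and $c\ge0$, the
permuton limit of $\pin$ is the antidiagonal. For pattern counts this says
that $n_\sigma(\pin)/n^{|\sigma|}\to0$ in probability unless $\sigma$ is
decreasing; it does not give their order of magnitude.

We determine the orders, the joint limit law and the moment asymptotics of
all pattern counts when
\begin{equation}\label{tau}
\tau=J_a\oplus J_b=a\,(a-1)\dotsm1\;(a+b)\dotsm(a+1),
\qquad a\ge1,\ b\ge2 .
\end{equation}
The case $(a,b)=(1,2)$ is the main theorem of \cite{J132}. The next two cases
are $1432$ and $2143$; the latter defines the vexillary permutations. As far
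as we know, no such theorem was available for any single forbidden pattern of
length greater than 3.

\begin{remark}
Reversal and complementation transfer the results to $J_a\oplus J_1$ with
$a\ge2$, and to skew sums of two increasing permutations, for example $2341$
and $3412$.
\end{remark}

\section{Main results}\label{Smain}

Throughout, $\tau$ is given by \eqref{tau} and $d:=a+b-1=|\tau|-1$.

Call an entry of $\sigma\in\fS_*(\tau)$ \emph{neutral} if the smaller entries
to its left avoid $J_a$ and the larger entries to its right avoid $J_b$. Let
$D_\tau(\sigma)$ be the largest length of a decreasing subsequence consisting
of neutral entries, and set
\begin{equation}
\lambda_\tau(\sigma):=|\sigma|+D_\tau(\sigma).
\end{equation}
Lemma~\ref{Lroots} below shows that $D_\tau(\sigma)\ge1$. Clearly
$D_\tau(\sigma)=|\sigma|$ exactly when $\sigma$ is decreasing.

\begin{theorem}\label{Tmain}
Let $\tau=J_a\oplus J_b$ with $a\ge1$ and $b\ge2$. There are random variables
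$\Lambda_\sigma=\Lambda_{\tau,\sigma}$, almost surely strictly positive, such
that as $n\to\infty$,
\begin{equation}\label{tmain}
n^{-\lambda_\tau(\sigma)/2}\,n_\sigma(\pin)\dto\Lambda_\sigma
\qquad\text{jointly for all }\sigma\in\fS_*(\tau).
\end{equation}
All mixed moments are finite and converge: for any
$\sigma^{(1)},\dots,\sigma^{(M)}\in\fS_*(\tau)$, not necessarily distinct,
\begin{equation}\label{tmom}
\E\prod_{j=1}^M n_{\sigma^{(j)}}(\pin)\sim
n^{\sum_j\lambda_\tau(\sigma^{(j)})/2}\,\E\prod_{j=1}^M\Lambda_{\sigma^{(j)}}.
\end{equation}
We have $\Lambda_{J_k}=1/k!$, and every other $\Lambda_\sigma$ is
non-constant.
\end{theorem}

\begin{remark}
If $a=1$, the neutral entries are the left-to-right minima, and
$D_\tau(\sigma)$ is their number. For $\tau=132$ this equals $D(\sigma)$, so
we recover \cite[Theorem 2.1]{J132}. In general neither descents nor
left-to-right minima give the right exponent. For $\tau=2143$ and
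$\sigma=42513$, both numbers are 3, as is the length of a longest decreasing
subsequence. But only the entries 4 and 1 are neutral, so the count has order
$n^{7/2}$.
\end{remark}

We next describe the limits. Let $Z(t)$, $t\in[0,1]$, be a standard Brownian
bridge in the Euclidean space of traceless Hermitian $d\times d$ matrices,
with inner product $\operatorname{tr}(AB)$. Let
$\xi_1(t)\ge\dots\ge\xi_d(t)$ be its eigenvalues. Define processes $\alpha$ in
$\R^{b-1}$ and $\beta$ in $\R^{a-1}$ by
\begin{equation}\label{ab}
\alpha_i:=\sqrt{2/d}\,(\xi_i-\xi_b),\qquad
\beta_i:=\sqrt{2/d}\,(\xi_b-\xi_{d+1-i}).
\end{equation}

Order the subsets of $[m]$ by letting $S\le S'$ if
$|S\cap[l]|\le|S'\cap[l]|$ for all $l$. For a continuous function $f$ with
values in $\R^m$, put $f_S:=\sum_{i\in S}f_i$ and, for $s\le t$,
\begin{equation}\label{Phi}
\Phi_f(s,t):=f_{[m]}(t)-\max\sum_{l=1}^M
\bigl(f_{S_l}(t_l)-f_{S_l}(t_{l-1})\bigr).
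\end{equation}
The maximum is over all $M$, all $s=t_0\le\dots\le t_M=t$ and all
$S_1\le\dots\le S_M$. Thus $\Phi_f=0$ for $m=0$, and
$\Phi_f(s,t)=\min_{[s,t]}f$ for $m=1$, while for $m=2$
\begin{equation}\label{Phi2}
\Phi_f(s,t)=\min_{s\le u\le v\le w\le t}
\bigl(f_2(u)+f_1(v)-f_2(v)+f_2(w)\bigr).
\end{equation}

It is convenient to measure heights from the top. So we say that $k$ points
$(x,y)$ in the plane \emph{form} $\sigma\in\fS_k$ if no two have the same $x$
or the same $y$ and, when they are listed by increasing $x$, the numbers $-y$
are in the same relative order as $\sigma$.

\begin{theorem}\label{Trho}
Almost surely there is a unique locally finite measure $\rho$ on
$\{(x,y)\in[0,1]^2:x\ne y\}$ such that, for $0\le s\le t\le1$,
\begin{equation}\label{rho}
\rho\{y\le s,\ x>t\}=\Phi_\alpha(s,t),\qquad
\rho\{x\le s,\ y>t\}=\Phi_\beta(s,t).
\end{equation}
Jointly with \eqref{tmain}, in the vague topology off the diagonal,
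\begin{equation}\label{far}
n^{-1/2}\sum_{i=1}^n\delta_{(i/n,\;1-\pin(i)/n)}\dto\rho .
\end{equation}
With $k=|\sigma|$ and $D=D_\tau(\sigma)$, the limit in \eqref{tmain} is
\begin{equation}\label{Lambda}
\Lambda_\sigma=\frac1{D!\,(k-D)!}\int\chi_\sigma\;
\dd u_1\dotsm\dd u_D\,\rho(\mathrm dp_1)\dotsm\rho(\mathrm dp_{k-D}),
\end{equation}
where $u_i\in[0,1]$ and $\chi_\sigma$ is the indicator that the points
$(u_1,u_1),\dots,(u_D,u_D)$, $p_1,\dots,p_{k-D}$ form $\sigma$.
\end{theorem}

For instance, Example~\ref{E12} gives
\begin{equation}\label{means}
\E n_{12}(\boldsymbol\pi_{2143,n})\sim\frac{9\sqrt{6\pi}}{32}\,n^{3/2},
\qquad
\E n_{12}(\boldsymbol\pi_{1432,n})\sim\frac{27\sqrt{6\pi}}{64}\,n^{3/2}.
\end{equation}

The binary trees of \cite{J132} are replaced here by diagrams made of two
matchings with bounded crossings (Section~\ref{Sarcs}). We show that the
distribution function of the arcs is the Lipschitz functional \eqref{Phi} of
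the associated oscillating tableaux (Section~\ref{Stab}). The two tableaux are
then merged, bijectively, into one walk in a Weyl chamber
(Section~\ref{Swalk}), whose scaling limit is found in Section~\ref{Slimit}.
Occurrences are counted in Section~\ref{Sbrown}. As in \cite{J132}, some
points of an occurrence can be chosen in about $n$ ways and the others in
about $\sqrt n$ ways.

Below, $c$ and $C$ are positive constants that do not depend on $n$, and
$e_i$ is the $i$th unit vector.

\section{Arc diagrams}\label{Sarcs}

A \emph{diagram} of $\pi\in\fS_n$ is a set of $n$ points $p=(x_p,y_p)$ that
form $\pi$ and whose $2n$ coordinates are the numbers $1,\dots,2n$. Given
$\pi$, a diagram is determined by its \emph{word}, in which letter number $t$
is $\mathsf x$ or $\mathsf y$ according to the kind of coordinate that $t$ is.
Every word with $n$ letters of each kind occurs.

We view $p$ as an \emph{arc} with left endpoint $\ell_p:=\min(x_p,y_p)$, right
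endpoint $r_p:=\max(x_p,y_p)$ and length $r_p-\ell_p$. It is \emph{upper} if
$y_p<x_p$ and \emph{lower} otherwise. It \emph{covers} the integer $t$ if
$\ell_p\le t<r_p$. Let $\cU(t)$ and $\cL(t)$ be the sets of upper and lower
arcs that cover $t$.

Write $p\prec q$ if $x_p<x_q$ and $y_p>y_q$. Chains and antichains correspond
to increasing and decreasing subsequences of $\pi$. Two upper arcs, or two
lower arcs, are comparable exactly when they are nested. Arcs whose intervals
$[\ell_p,r_p]$ are disjoint are incomparable.

Consider the following conditions on a diagram.
\begin{itemize}
\item[(A)] No $\cL(t)$ contains an antichain of size $a$.
\item[(B)] No $\cU(t)$ contains an antichain of size $b$.
\item[(C)] Whenever a factor $\mathsf{yx}$ of the word is changed to
$\mathsf{xy}$, the new diagram of $\pi$ violates (A).
\end{itemize}
A diagram is \emph{admissible} if (A) and (B) hold. Any subset of an
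admissible diagram is admissible, once its endpoints are renumbered. The next
lemma is a form of the familiar cutting of a permutation along a staircase
path, used for example in \cite{BWX}.

\begin{lemma}\label{Lcanon}
A permutation with an admissible diagram avoids $\tau$. Conversely, every
$\pi\in\fS_n(\tau)$ has exactly one diagram satisfying \textup{(A)},
\textup{(B)} and \textup{(C)}.
\end{lemma}

We call this diagram \emph{canonical}.

\begin{proof}
An occurrence of $\tau$ is a pair of antichains $A,B$ of sizes $a,b$ with
$p\prec q$ for all $p\in A$, $q\in B$. Given one, let $x^*:=\max_Ax_p$ and
$y^*:=\min_Ay_p$. If $x^*<y^*$ then $A\subseteq\cL(x^*)$, and otherwise
$B\subseteq\cU(y^*)$. This proves the first claim.

Now fix $\pi\in\fS_n(\tau)$. If the first $t$ letters of the word are $i$
letters $\mathsf y$ and $j$ letters $\mathsf x$, then $\cL(t)$ consists of
those of the first $j$ entries of $\pi$ that are not among the $i$ largest.
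Hence (A) holds at $t$ if and only if $j\le g(i)$, for a nondecreasing
function $g\ge0$ with $g(n)=n$ that depends only on $\pi$. Encode the word by
$j_0\le\dots\le j_n=n$, where $j_i$ for $i<n$ is the number of letters
$\mathsf x$ before the $(i+1)$st $\mathsf y$. Then (A) says that
$j_i\le g(i)$ for all $i$, and the changes in (C) increase a single $j_i$ by
1. If (A) holds and $j_i<g(i)$ for some $i$, then $j_i$ can be increased for
the largest such $i$. So (A) and (C) hold precisely when $j_i=g(i)$ for all
$i$.

It remains to check (B) for this diagram. The set $\cU(t)$ can only grow at a
letter $\mathsf y$ and only shrink at a letter $\mathsf x$, and
$\cU(0)=\cU(2n)=\emptyset$. It therefore suffices to consider $t$ such that
the letters $t,t+1$ are $\mathsf{yx}$. By (C), there is an antichain $A$ of
size $a$ with $x_p\le t+1$ and $y_p\ge t$ for $p\in A$. Suppose that
$B\subseteq\cU(t)$ is an antichain of size $b$; then $x_q\ge t+1$ and
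$y_q\le t$ for $q\in B$. A common element of $A$ and $B$ would be the arc
$(t+1,t)$. This arc is nested in every other arc of $\cU(t)$, so it is not in
$B$, since $b\ge2$. Hence $A$ and $B$ are disjoint, and they give an
occurrence of $\tau$, a contradiction.
\end{proof}

An arc $p$ is a \emph{root} of a diagram if no right endpoint lies strictly
between $\ell_p$ and $r_p$.

\begin{lemma}\label{Lroots}
Let $\sigma\in\fS_*(\tau)$.
\begin{enumerate}
\item[(i)] Every admissible diagram of $\sigma$ has at least one and at most
$D_\tau(\sigma)$ roots.
\item[(ii)] Some admissible diagram of $\sigma$ has $D_\tau(\sigma)$ arcs of
length $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The arc with the first right endpoint is a root. Different roots have
disjoint intervals, so the roots form an antichain. Let $p$ be a root and let
$q\ne p$ be comparable to $p$. Their intervals meet, so $\ell_q<r_p<r_q$, and
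$q$ covers $t:=r_p-1$. If $q$ is upper, then $x_q=r_q>x_p$ and thus
$q\succ p$. If $q$ is lower, then $y_q=r_q>y_p$ and thus $q\prec p$. Hence
$\{q:q\succ p\}\subseteq\cU(t)$ and $\{q:q\prec p\}\subseteq\cL(t)$, and $p$
is neutral by (A) and (B).

(ii) Let $F$ be an antichain of $D_\tau(\sigma)$ neutral entries. Form
$\sigma'$ by replacing each $p\in F$ by a decreasing run of $2d+1$ copies,
consecutive in position and in value. We claim that $\sigma'$ avoids $\tau$.
An occurrence would have to use two copies of some $p\in F$, and these would
lie in the same one of its two layers $A,B$. The elements of the other layer
are comparable to them, so none is a copy of an element of $F$. That layer
then contradicts the neutrality of $p$ in $\sigma$.

Take an admissible diagram of $\sigma'$, and let $p_1,\dots,p_{2d+1}$ be the
copies of $p\in F$, ordered so that both coordinates increase. If the
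intervals of $p_1$ and $p_{d+1}$ met, then $p_1,\dots,p_{d+1}$ would cover a
common integer. By (A) and (B), an antichain with this property has at most
$d-1$ elements. The same applies to $p_{d+1}$ and $p_{2d+1}$. Thus $p_{d+1}$
lies entirely between $p_1$ and $p_{2d+1}$. An arc that is not a copy of $p$
has neither of its coordinates between the corresponding coordinates of $p_1$
and $p_{2d+1}$, so it has no endpoint inside $p_{d+1}$. Keeping only the copy
$p_{d+1}$ of each $p\in F$ gives the required diagram.
\end{proof}

\section{Oscillating tableaux}\label{Stab}

Consider a partial matching on $[2n]$, that is, a set of arcs with distinct
endpoints, partially ordered by nesting. Let $\mu(t)$ be the partition for
which $\mu_1(t)+\dots+\mu_i(t)$ is the largest size of a union of $i$ chains
of arcs covering $t$. We call $\mu(t)-\mu(t-1)$ \emph{step} $t$.

We use the following known facts about this correspondence, which is due to
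Sundaram \cite{Sundaram}; see also \cite{CDDSY}. They are Theorems 1 and 2 and
the local rules (B4)--(B6) for Fomin's growth diagrams in \cite{Kratt},
applied to the Ferrers shape with a column for each left endpoint and a row
for each right endpoint.
\begin{itemize}
\item[(G1)] The map is a bijection from partial matchings onto sequences of
partitions with $\mu(0)=\mu(2n)=\emptyset$ and steps $0$ or $\pm e_i$. Step
$t$ is positive at a left endpoint, negative at a right endpoint, and zero
otherwise.
\item[(G2)] The number of parts of $\mu(t)$ is the largest size of an
antichain of arcs covering $t$.
\item[(G3)] Suppose that steps $t,t+1$ are $(e_i,-e_j)$. Then $t$ and $t+1$
are joined by an arc if and only if $i=j=1$. In all other cases,
interchanging the endpoints $t$ and $t+1$ alters only these two steps. They
become $(-e_j,e_i)$ if $i\ne j$, and $(-e_{i-1},e_{i-1})$ if $i=j$.
\end{itemize}

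Recovering a long arc from $\mu$ takes very many applications of (G3). The
next lemma gives their combined effect in a form that survives a scaling
limit. Maxima of this type are familiar from Greene's theorem and from Pitman
transforms \cite{BBO}; see also \cite{PRW} for the relation of Sundaram's
bijection to crystals. We give a direct proof.

\begin{lemma}\label{Lkey}
Suppose that every $\mu(t)$ has at most $m$ parts, and extend $\mu$ to a
function $[0,2n]\to\R^m$ by linear interpolation. Then, for integers $s\le t$,
\begin{equation}\label{key}
\#\{p:\ell_p\le s,\ r_p>t\}=\Phi_\mu(s,t).
\end{equation}
\end{lemma}

\begin{proof}
Exactly $\mu_{[m]}(t)$ arcs cover $t$. So we must show that the maximum in
\eqref{Phi} equals $\Gamma:=\#\{p:s<\ell_p\le t<r_p\}$.

If each $t_l$ is replaced by $\lfloor t_l+\theta\rfloor$, with a common
$\theta$ uniform on $[0,1)$, then the order of the $t_l$ is preserved and the
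mean of the new sum is the old sum. Hence we may take the $t_l$ to be
integers. The maximum is then the largest \emph{score}
\[
\sum_{u=s+1}^t\bigl(\mu_{S_u}(u)-\mu_{S_u}(u-1)\bigr),
\qquad S_{s+1}\le\dots\le S_t .
\]
Zero steps can be deleted. If all negative steps in $(s,t]$ precede all
positive ones, then $\Gamma$ is the number of positive steps. So is the
largest score: use $\emptyset$ on the negative steps and $[m]$ on the positive
ones.

Otherwise there are two consecutive steps $(e_i,-e_j)$ in $(s,t]$. If $i=j=1$
we delete them and their arc, and in the other cases we interchange the two
endpoints as in (G3). This leaves $\Gamma$ unchanged, and finitely many such
moves lead to the case already treated. It suffices to show that a move does
not change the largest score. This follows if, for any $S\le S'$, the best
contribution of the two steps, using sets $R,R'$ with $S\le R\le R'\le S'$, is
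the same before and after the move. Write $[\,\cdot\,]$ for an indicator.

\emph{Case $i=j=1$.} The contribution $[1\in R]-[1\in R']$ is at most 0, with
equality when $R=R'$.

\emph{Case $i=j\ge2$.} The contribution is $[i\in R]-[i\in R']$ before the
move and $[i-1\in R']-[i-1\in R]$ after it, so both optima are 0 or 1. One can
pass from $R$ to any $R'\ge R$ by elementary increases, each of which either
replaces an element $l+1$ by an absent element $l$ or inserts $m$. (List both
sets increasingly, and lower the first element of $R$ that exceeds the
corresponding element of $R'$; if there is none, insert $m$.) The only
elementary increase that removes $i$ is $i\mapsto i-1$, and it is also the
only one that brings in $i-1$. Thus each optimum is 1 exactly when this
increase is possible for some pair of sets between $S$ and $S'$.

\emph{Case $i\ne j$.} The contributions $[i\in R]-[j\in R']$ and
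$[i\in R']-[j\in R]$ agree when $R=R'$, so it is enough to show that both
optima are attained with equal sets. One of the pairs $(R,R)$ and $(R',R')$ is
at least as good as $(R,R')$, unless $i,j\in R\setminus R'$ (before the move)
or $i,j\in R'\setminus R$ (after it). Consider these exceptions. Since
$R\le R'$, we can match the elements of $R\setminus R'$ to distinct smaller
elements of $R'\setminus R$. This partitions $R\triangle R'$ into pairs and
singletons, the latter in $R'\setminus R$. For any union $T$ of these classes,
$R\le R\triangle T\le R'$. As $i$ and $j$ are in different classes, we can
choose $T$ so that $R\triangle T$ contains $i$ but not $j$. Using this set for
both steps gives the largest possible contribution, 1.
\end{proof}

In \eqref{Phi} we may take the sets $S_l$ to be distinct, so that $M\le2^m$.
Consequently,
\begin{equation}\label{Lip}
|\Phi_f(s,t)-\Phi_g(s,t)|\le C\sup_{[s,t]}|f-g| .
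\end{equation}
Moreover, $\Phi$ commutes with increasing affine changes of time, and
$\Phi_{v+hf}=v_{[m]}+h\Phi_f$ for $v\in\R^m$ and $h>0$. It follows that
$\Phi_f(s,t)$ is continuous in $(s,t)$.

\section{Walks in a Weyl chamber}\label{Swalk}

A \emph{staircase} is a weakly decreasing vector in $\Z^d$. A \emph{walk} is a
sequence of staircases with steps $\pm e_i$, as in \cite{Stembridge}. A
\emph{closed walk} has $2n$ steps and goes from 0 to 0; it has $n$ steps of
each sign.

Given an admissible diagram, let $\mu(t)$ and $\nu(t)$ be the partitions
associated with its upper and its lower arcs. By (G2) we can define
\begin{equation}\label{z}
z(t):=\bigl(\mu_1(t),\dots,\mu_{b-1}(t),\,0,\,
-\nu_{a-1}(t),\dots,-\nu_1(t)\bigr).
\end{equation}
By (G1) and (G2), this is a bijection from the admissible diagrams of size $n$
onto the closed walks without steps $\pm e_b$. Letters $\mathsf y$ give
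positive steps and letters $\mathsf x$ give negative steps. Let $\mathsf Q$ be
the pair of steps $(e_{b+1},-e_{b+1})$ if $a\ge2$, and $(e_1,-e_1)$ if $a=1$.

\begin{lemma}\label{LQ}
An admissible diagram satisfies \textup{(C)} if and only if, whenever a
positive step of $z$ is followed at once by a negative step, these two steps
are $\mathsf Q$.
\end{lemma}

\begin{proof}
Let $y_p=t$ and $x_q=t+1$, and interchange these endpoints. Among the sets
$\cL(\cdot)$, only $\cL(t)$ can change. We show that (A) is violated exactly
when steps $t,t+1$ of $z$ are $\mathsf Q$.

By (G3), $p=q$ if and only if the steps are $(e_1,-e_1)$. In this case
$\cL(t)$ gains an arc that is nested in all its other arcs, which violates (A)
if and only if $a=1$.

If $p\ne q$ and at least one of them is upper, the new $\cL(t)$ equals
$\cL(t-1)$ or $\cL(t+1)$. Then (A) is preserved, and the steps are not
$\mathsf Q$.

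If both are lower, then $a\ge2$ and the steps of $\nu$ are $(-e_i,e_j)$ with
$i,j<a$. By (G3), read backwards, they become $(e_j,-e_i)$ if $i\ne j$ and
$(e_{i+1},-e_{i+1})$ if $i=j$. So (A) is violated if and only if $i=j=a-1$,
which means that the steps of $z$ are $\mathsf Q$.
\end{proof}

Thus $\fS_n(\tau)$ is in bijection with the closed walks $z$ whose sequence of
steps has the (unique) form
\begin{equation}\label{zword}
\mathsf N_1\mathsf P_1\mathsf Q\;\dotsm\;
\mathsf N_{m-1}\mathsf P_{m-1}\mathsf Q\;\mathsf N_m\mathsf P_m ,
\end{equation}
where $m\ge1$, and $\mathsf N_l$ and $\mathsf P_l$ are possibly empty strings
of negative and of positive steps other than $\pm e_b$. We now let coordinate
$b$ move as well. Define $w$ by making in \eqref{zword} the replacements
\begin{equation}\label{replace}
\mathsf N_l\,\mathsf P_l\,\mathsf Q\ \longmapsto\
\mathsf N_l\,(-e_b)\,\mathsf P_l\,(e_b),\qquad l<m .
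\end{equation}

\begin{lemma}\label{Lw}
The map $\pi\mapsto w$ is a bijection from $\fS_n(\tau)$ onto the closed walks
that obey the rule
\begin{itemize}
\item[(R)] the next step is positive if and only if coordinate $b$ is
currently negative or $n$ negative steps have already been made.
\end{itemize}
Moreover, $w_b(t)\in\{0,-1\}$ and $|w(t)-z(t)|\le2$ for all $t$.
\end{lemma}

\begin{proof}
Let $v^0,\dots,v^h$ be the positions of $z$ along $\mathsf P_l$, where $l<m$.
The replacement changes the positions $v^0,\dots,v^h,v^h+e,v^h$, where $e$ is
the first step of $\mathsf Q$, into $v^0,v^0-e_b,\dots,v^h-e_b,v^h$. This
proves the last claim. The $v^i$ increase coordinatewise and $v^i_b=0$. Hence
either list consists of staircases exactly when all $v^i$ are staircases and,
if $a\ge2$, $v^h_{b+1}\le-1$. So $z$ is a walk if and only if $w$ is.

Clearly $w$ obeys (R). Conversely, a closed walk obeying (R) makes negative
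steps until it has made the step $-e_b$ or has used all $n$ negative steps. In
the first case it continues with positive steps until the step $e_b$, which
must come since the walk is closed, and then starts afresh. In the second case
only positive steps remain, and none is $e_b$. Hence it arises from a unique
word \eqref{zword}.
\end{proof}

In (R) the order of the signs depends on the walk. To compare with a fixed
order we use another growth diagram, in the manner of Fomin.

For staircases $u,v$, there are as many two-step walks from $u$ to $v$ with
signs $+-$ as with signs $-+$. Indeed, if $v=u+e_i-e_j$ with $i\ne j$, there
is one of each, through the coordinatewise maximum and minimum of $u$ and $v$.
If $v=u$, both numbers equal the number of distinct entries of $u$. Otherwise
there are none. For each $u,v$, fix a bijection between these two sets of
walks.

A \emph{field} is an array of staircases $X(i,j)$, $0\le i,j\le n$, with the
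following properties: $X(0,0)=X(n,n)=0$; increasing $i$ by 1 gives a positive
step and increasing $j$ by 1 a negative step; and the two routes from $(i,j)$
to $(i+1,j+1)$ correspond under the fixed bijections. Starting from a monotone
lattice path from $(0,0)$ to $(n,n)$, we can fill in the unit squares one at a
time. So restriction to any given such path is a bijection from the fields
onto the closed walks with the corresponding sequence of signs.

In a field we can also follow the path dictated by (R): from $(i,j)$ go to
$(i+1,j)$ if $X_b(i,j)<0$ or $j=n$, and to $(i,j+1)$ otherwise. This path
stays in the square, because $X_b(n,j)\ge0$. We read off a closed walk obeying
(R). Each such walk comes from exactly one field, namely the one it determines
along its own path. We have proved:

\begin{lemma}\label{Lfield}
There is a bijection between $\fS_n(\tau)$ and the fields such that, for every
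$t$, $w(t)=X(i,j)$ for some $i,j$ with $i+j=t$. For $\pin$, the restriction of
$X$ to any deterministic monotone path is uniform among the closed walks with
the corresponding signs. \qed
\end{lemma}

\section{The scaling limit}\label{Slimit}

From now on $X$, $w$, $z$, $\mu$ and $\nu$ are those of $\pin$, and
$Y(j):=X(j,j)$. Let $E:=\{v\in\R^d:\sum v_i=0\}$ and
$\Delta(v):=\prod_{i<j}(v_i-v_j)$. Let $p_t$ be the heat kernel of $E$, and
let
\[
q_t(u,v):=\sum_{\varsigma\in\fS_d}\operatorname{sgn}(\varsigma)\,
p_t(u-\varsigma v)
\]
be the transition density of Brownian motion in $E$ killed on leaving the
chamber $\{v_1>\dots>v_d\}$. It is classical that the eigenvalue process $\xi$
is a Brownian bridge conditioned to stay in this chamber; see
\cite{Dyson,Grabiner} and, for the traceless bridge, \cite{HRS}. Explicitly,
for $0<t_1<\dots<t_h<1$, the density of $(\xi(t_1),\dots,\xi(t_h))$ is
proportional to
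\begin{equation}\label{fdd}
\Delta(v^1)e^{-|v^1|^2/2t_1}\,\prod_{l=1}^{h-1}q_{t_{l+1}-t_l}(v^l,v^{l+1})\;
\Delta(v^h)e^{-|v^h|^2/2(1-t_h)} .
\end{equation}

The use of characters for walks on staircases is standard; see \cite{Biane}.
We include a proof of the next lemma because we need a bridge and bounds on
all moments.

\begin{lemma}\label{LY}
With linear interpolation, $Y(nt)/\sqrt{2n/d}\dto\xi(t)$ in $C([0,1],E)$.
Moreover, $\E\max_j|Y(j)|^p=O(n^{p/2})$ for every $p>0$.
\end{lemma}

\begin{proof}
For a staircase $u\in E$, let $V_u$ be the irreducible representation of
$U(d)$ with highest weight $u$, and $\psi_u$ its character. (See \cite{FH} for
the representation theory used here.) Let
$T:=\mathbb C^d\otimes(\mathbb C^d)^*$. Let $K_m(u,v)$ be the number of walks
from $u$ to $v$ with signs $(+-)^m$. By Pieri's rule this is the multiplicity
of $V_v$ in $V_u\otimes T^{\otimes m}$, so
\begin{equation}\label{K}
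K_m(u,v)=K_m(v,u)=\int_{U(d)}|\operatorname{tr}g|^{2m}\,
\psi_u(g)\overline{\psi_v(g)}\dd g .
\end{equation}
By Lemma~\ref{Lfield}, for $m_1<\dots<m_h$,
\begin{equation}\label{Ylaw}
\PP\bigl(Y(m_l)=u^l,\ l\le h\bigr)=
\frac{K_{m_1}(0,u^1)K_{m_2-m_1}(u^1,u^2)\dotsm K_{n-m_h}(u^h,0)}{K_n(0,0)} .
\end{equation}

\emph{Step 1: local asymptotics.} Let
$\kappa:=\frac12(d-1,d-3,\dots,1-d)$ and
$A_u(\theta):=\det(e^{\ii u_j\theta_l})_{j,l}$. Weyl's character and
integration formulas turn \eqref{K} into
\[
K_m(u,v)=c\int_\Omega\Bigl|\sum_le^{\ii\theta_l}\Bigr|^{2m}
A_{u+\kappa}(\theta)\overline{A_{v+\kappa}(\theta)}\dd\theta .
\]
Here we have integrated out the direction $\one:=(1,\dots,1)$, in which the
integrand is constant, and $\Omega\subset E$ is the Voronoi cell of 0 in the
projection of $2\pi\Z^d$ to $E$. On $\Omega$, the function
$d^{-2}|\sum_l e^{\ii\theta_l}|^2$ equals 1 only at 0, and near 0 it is
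$1-|\theta|^2/d+O(|\theta|^4)$. It is thus at most $e^{-c|\theta|^2}$.

Put $N:=\sqrt{2n/d}$, $d':=\binom d2$ and $\theta=\varphi/N$. We have
$|A_u|\le d!$. Also, $N^{d'}A_\kappa(\varphi/N)$ tends to
$\ii^{d'}\Delta(\varphi)$ and is bounded by $|\Delta(\varphi)|$. Suppose that
$m/n\to t>0$, $u/N\to\eta$ and $v/N\to\eta'$. By dominated convergence,
\begin{align}
N^{d-1}d^{-2m}K_m(u,v)&\to c\,q_t(\eta,\eta'),\notag\\
N^{d-1+d'}d^{-2m}K_m(0,v)&\to c_t\,\Delta(\eta')e^{-|\eta'|^2/2t},\notag\\
N^{d-1+2d'}d^{-2n}K_n(0,0)&\to c>0.\label{Regev}
\end{align}
In the second line we used that $\Delta$ is harmonic, so that the Fourier
transform of $\Delta$ times a Gaussian is of the same form. The third line is
Regev's formula \cite{Regev}; cf.\ \cite{Rains}. Consequently, when
$m_l/n\to t_l$, the probability \eqref{Ylaw} times $N^{h(d-1)}$ converges to a
constant multiple of \eqref{fdd}, locally uniformly in $v^l=u^l/N$.

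\emph{Step 2: increments.} We claim that for $p\ge2$,
\begin{equation}\label{incr}
\E|Y(j+m)-Y(j)|^p\le Cm^{p/2}.
\end{equation}
By the triangle inequality we may assume $m\le n/2$. Let $c^v_{u\gamma}$ be
the multiplicity of $V_v$ in $V_u\otimes V_\gamma$. Then
\begin{gather*}
K_m(u,v)=\sum_\gamma K_m(0,\gamma)\,c^v_{u\gamma},\\
\sum_{u,v}K_j(0,u)\,c^v_{u\gamma}\,K_{n-j-m}(v,0)=K_{n-m}(\gamma,0).
\end{gather*}
If $c^v_{u\gamma}>0$, then $v-u$ is a weight of $V_\gamma$, so
$|v-u|\le|\gamma|$. Furthermore, \eqref{K} and \eqref{Regev} give
\[
K_{n-m}(\gamma,0)\le\dim V_\gamma\cdot K_{n-m}(0,0)
\le Cd^{-2m}\dim V_\gamma\cdot K_n(0,0).
\]
Hence, by \eqref{Ylaw},
\begin{equation}\label{incr2}
\E|Y(j+m)-Y(j)|^p\le Cd^{-2m}\sum_\gamma K_m(0,\gamma)\,|\gamma|^p\dim V_\gamma .
\end{equation}
The average of $|\omega|^2$ over the weights $\omega$ of $V_\gamma$, with
multiplicity, is
\[
\frac{d-1}{d^2-1}\,\langle\gamma,\gamma+2\kappa\rangle\ge\frac{|\gamma|^2}{d+1}.
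\]
Indeed, the Casimir operator acts as $\langle\gamma,\gamma+2\kappa\rangle$,
all $d^2-1$ elements of an orthonormal basis of $\mathfrak{su}(d)$ contribute
equally to its trace, and $d-1$ of them can be taken to span the diagonal
subalgebra. Jensen's inequality now gives
$|\gamma|^p\dim V_\gamma\le C\sum_\omega|\omega|^p$. So \eqref{incr2} is at
most $C$ times the average of $|\omega|^p$ over the $d^{2m}$ weights of
$T^{\otimes m}$. A uniformly random such weight is a sum of $m$ independent,
bounded, centred vectors, and \eqref{incr} follows.

By Kolmogorov's criterion, \eqref{incr} yields tightness and the bound on the
maximum. By Step 1, every subsequential limit has the densities \eqref{fdd}.
\end{proof}

Define $\alpha^n(t):=n^{-1/2}\mu(2nt)$ and $\beta^n(t):=n^{-1/2}\nu(2nt)$, with
linear interpolation, and let
\[
H:=\max_t\bigl(|\cU(t)|+|\cL(t)|\bigr)=\max_t\sum_i|z_i(t)|\in[1,n].
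\]

\begin{lemma}\label{Lab}
We have $(\alpha^n,\beta^n)\dto(\alpha,\beta)$ in $C([0,1],\R^{d-1})$, and
$\E H^p=O(n^{p/2})$ for every $p>0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that for all $i,j$,
\begin{equation}\label{good}
|Y(j)|\le\sqrt n\log n,\qquad
\Bigl|X(i,j)-Y(j)-\frac{i-j}d\one\Bigr|\le\sqrt{|i-j|}\,\log n .
\end{equation}
For given $i,j$, both inequalities concern a single deterministic monotone
path through $(i,j)$ and $(j,j)$. Consider the unconstrained random walk with
the signs of this path and independent uniform directions. By
Lemma~\ref{Lfield} and \eqref{Regev}, the restriction of $X$ to the path is
distributed as this random walk conditioned on an event of probability
$d^{-2n}K_n(0,0)\ge cn^{-C}$. Hoeffding's inequality and a union bound give
$\PP(\mathcal E^{\mathsf c})\le Cn^Ce^{-c\log^2n}$.

Assume $\mathcal E$, and write $w(t)=X(i,j)$ with $i+j=t$. Since
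$|w_b(t)|\le1$, coordinate $b$ in \eqref{good} shows that
$|i-j|\le C\sqrt n\log n$. Insert this in \eqref{good} and subtract coordinate
$b$ from all coordinates. By Lemma~\ref{Lw} we obtain, uniformly in $t$,
\[
z(t)=Y(j)-Y_b(j)\one+O(n^{1/3}),\qquad j=t/2+O(\sqrt n\log n).
\]
Both claims now follow from Lemma~\ref{LY}, \eqref{ab} and \eqref{z}, using
$H\le n$ on $\mathcal E^{\mathsf c}$.
\end{proof}

\section{Brownian functionals}\label{Sbrown}

The pair $(\alpha^n,\beta^n)$ determines $\pin$. By Skorohod's representation
theorem we assume in this section that the convergence in Lemma~\ref{Lab}
holds almost surely, and we argue for a fixed outcome. In particular,
\begin{equation}\label{Hlim}
n^{-1/2}H\to H_\infty:=\sqrt{2/d}\,\max_t\sum_i|\xi_i(t)-\xi_b(t)| .
\end{equation}

Let $G$ be the canonical diagram of $\pin$. Given $\eps\in(0,1)$, call an arc
\emph{long} if its length exceeds $2n\eps$, and \emph{short} otherwise. The
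lengths sum to at most $2nH$, so
\begin{equation}\label{long}
\text{$G$ has at most $H/\eps$ long arcs.}
\end{equation}

\begin{lemma}\label{Lmeasure}
The measures $\rho_n:=n^{-1/2}\sum_{p\in G}\delta_{p/2n}$ converge vaguely off
the diagonal. The limit $\rho$ is the unique measure satisfying \eqref{rho},
and it gives no mass to any horizontal or vertical line. For every $\eps$, the
measures $n^{-1}\sum_{p\text{ short}}\delta_{p/2n}$ converge weakly to the
uniform distribution on the diagonal.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lkey} and \eqref{Lip}, uniformly in $s\le t$,
\begin{equation}\label{cdf}
\rho_n\{y\le s,\ x>t\}=
\Phi_{\alpha^n}\Bigl(\frac{\lfloor2ns\rfloor}{2n},
\frac{\lfloor2nt\rfloor}{2n}\Bigr)\to\Phi_\alpha(s,t),
\end{equation}
and likewise for the lower arcs and $\beta$. The limit is continuous, and it
vanishes if $s=0$ or $t=1$. For $s<t$ the sets in \eqref{cdf} are relatively
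compact in $\{y<x\}$, they form a generating $\pi$-system, and finitely many
of them cover any compact set. The usual argument for distribution functions
gives the vague convergence, \eqref{rho} for $s<t$, uniqueness, and the
absence of mass on lines. The case $s=t$ follows by monotone convergence.

By \eqref{long}, applied with arbitrarily small $\eps$, all but $o(n)$ arcs
have length $o(n)$. Since the endpoints fill $[2n]$, the last claim follows.
\end{proof}

\begin{lemma}\label{Lcount}
Let $\sigma\in\fS_k(\tau)$ and $D=D_\tau(\sigma)$. Then
\begin{equation}\label{bound}
n_\sigma(\pin)\le2^kn^DH^{k-D},
\end{equation}
and $n^{-(k+D)/2}n_\sigma(\pin)\to\Lambda_\sigma$, where $\Lambda_\sigma$ is
defined by \eqref{Lambda}.
\end{lemma}

\begin{proof}
An occurrence of $\sigma$ is a set of $k$ arcs of $G$ that form $\sigma$.
After renumbering it is an admissible diagram of $\sigma$, and by its roots we
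mean the roots of that diagram. There are at most $D$ of them, by
Lemma~\ref{Lroots}(i). List the $k$ arcs by increasing right endpoint, fix the
places of the roots in the list, and choose the arcs in turn. A root can be
chosen in at most $n$ ways. Any other arc covers the right endpoint of its
predecessor, so it can be chosen in at most $H$ ways. Since $H\le n$, this
proves \eqref{bound}.

Let $N_\eps$ be the number of occurrences with exactly $D$ short arcs. Let
$W_\eps$ be the largest number of short arcs of $G$ that cover one integer. An
occurrence not counted by $N_\eps$ has fewer than $D$ roots, or a long root,
or a short arc that is not a root. The same way of counting, together with
\eqref{long}, gives
\begin{equation}\label{error}
0\le n_\sigma(\pin)-N_\eps\le
C\eps^{-1}n^{D-1}H^{k-D+1}+Cn^DH^{k-D-1}W_\eps ,
\end{equation}
where the last term is omitted if $k=D$. An arc $p$ that covers $t$ and has
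$\ell_p\le t-2n\eps$ is long. So \eqref{cdf} yields, with
$s=\max(t-\eps,0)$,
\[
\limsup_{n\to\infty}\frac{W_\eps}{\sqrt n}\le\max_{t\in[0,1]}
\bigl(\Phi_\alpha(t,t)-\Phi_\alpha(s,t)+\Phi_\beta(t,t)-\Phi_\beta(s,t)\bigr),
\]
which tends to 0 with $\eps$. By \eqref{Hlim} and \eqref{error},
\begin{equation}\label{error2}
\lim_{\eps\to0}\limsup_{n\to\infty}
n^{-(k+D)/2}\bigl(n_\sigma(\pin)-N_\eps\bigr)=0 .
\end{equation}

For all but countably many $\eps$ we have $\rho\{|x-y|=\eps\}=0$. For such
$\eps$, the restriction of $\rho_n$ to $\{|x-y|>\eps\}$ converges weakly to
the restriction $\rho^\eps$ of $\rho$, a finite measure. Now
$D!\,(k-D)!\,n^{-(k+D)/2}N_\eps$ is the integral of the indicator of forming
$\sigma$ against a product measure. This has $k-D$ factors equal to the
restriction of $\rho_n$, and $D$ factors equal to the measure of short arcs in
Lemma~\ref{Lmeasure}. The indicator is continuous except where two points have
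the same $x$ or the same $y$, and by Lemma~\ref{Lmeasure} this is a null set
for the limiting product measure. Hence $n^{-(k+D)/2}N_\eps$ converges to
\eqref{Lambda} with $\rho^\eps$ in place of $\rho$. Let $\eps\to0$ and use
monotone convergence and \eqref{error2}.
\end{proof}

\begin{lemma}\label{Lpos}
For every $\sigma\in\fS_k(\tau)$, we have $\Lambda_\sigma>0$ almost surely.
\end{lemma}

\begin{proof}
We find a small copy of a diagram of $\sigma$ in $\rho$. Let $G_0$ be a
diagram as in Lemma~\ref{Lroots}(ii), and let
$f=(\mu^0,\nu^0):[0,2k]\to\R^{d-1}$ be its pair of interpolated tableaux. Fix
a small $\eta>0$. Call an interval $[u,u+2kh]$ \emph{good} if
\[
\sup_{0\le v\le2k}
\bigl|(\alpha,\beta)(u+vh)-(\alpha,\beta)(u)-\sqrt h\,f(v)\bigr|<\eta\sqrt h .
\]
Fix infinitely many disjoint intervals in $[\frac13,\frac23]$. The pair
$(\alpha,\beta)$ is the image of $\xi$ under a linear isomorphism
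$E\to\R^{d-1}$. If $\xi$ were a Brownian motion in $E$, these intervals would
be good independently and with the same positive probability, so almost surely
one would be good. By \eqref{fdd}, the law of $\xi(t)-\xi(\frac13)$,
$t\in[\frac13,\frac23]$, is absolutely continuous with respect to Wiener
measure. So a good interval exists almost surely.

Take one, and let $t_i:=u+ih$ and $B_i:=(t_{i-1},t_i]$. Let $(x,y)$ be an
upper arc of $G_0$. By \eqref{rho},
\begin{multline*}
\rho(B_x\times B_y)=\Phi_\alpha(t_y,t_{x-1})-\Phi_\alpha(t_{y-1},t_{x-1})\\
-\Phi_\alpha(t_y,t_x)+\Phi_\alpha(t_{y-1},t_x).
\end{multline*}
The corresponding double difference of $\Phi_{\mu^0}$ equals 1, by
Lemma~\ref{Lkey}. Thus \eqref{Lip} and the properties stated after it give
$\rho(B_x\times B_y)\ge(1-C\eta)\sqrt h$. This is positive if $\eta$ was
chosen small enough, depending only on $d$. The same holds for lower arcs.

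For each of the $D_\tau(\sigma)$ arcs $(x,y)$ of length 1, choose a diagonal
point in $B_x\times B_x$. For each other arc $(x,y)$, choose a point in
$B_x\times B_y$. These points form $\sigma$, and the set of such choices has
positive measure in \eqref{Lambda}.
\end{proof}

\begin{example}\label{E12}
Let $\sigma=12$, so that $D=1$. The points comparable to $(t,t)$ have
$\rho$-measure $\Phi_\alpha(t,t)+\Phi_\beta(t,t)$. Hence
\begin{equation}\label{L12}
\Lambda_{\tau,12}=\sqrt{2/d}\int_0^1\sum_{i=1}^d|\xi_i(t)-\xi_b(t)|\dd t .
\end{equation}
For $d=2$, $\xi_1-\xi_2=\sqrt2\,\mathbf e$, where $\mathbf e$ is a
three-dimensional Bessel bridge, that is, a Brownian excursion. So \eqref{L12}
is the limit $\sqrt2\int_0^1\mathbf e$ found in \cite{J132}. For $d=3$,
\[
\Lambda_{2143,12}=\sqrt{2/3}\int_0^1(\xi_1-\xi_3)\dd t,\qquad
\Lambda_{1432,12}=-\sqrt6\int_0^1\xi_3\dd t .
\]
In polar coordinates on $E$, the vector $v=\xi(t)/\sqrt{t(1-t)}$ has law
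proportional to $r^7e^{-r^2/2}\cos^2(3\theta)\dd r\dd\theta$ on
$|\theta|<\pi/6$, and $v_1-v_3=\sqrt2\,r\cos\theta$. This gives
$\E v_1=-\E v_3=27/(8\sqrt\pi)$. Since $\int_0^1\sqrt{t(1-t)}\dd t=\pi/8$, we
obtain the constants in \eqref{means}.
\end{example}

\begin{example}
For $\sigma=213$ we have $D=2$ for every $\tau$ in \eqref{tau}, and
\[
\Lambda_{\tau,213}=\iint_{0<s<t<1}\Phi_\alpha(s,t)\dd s\dd t .
\]
The integrand is $\sqrt{2/3}\,\min_{[s,t]}(\xi_1-\xi_2)$ for $\tau=2143$, and
is given by \eqref{Phi2} for $\tau=1432$. For $\sigma=132$ and $a\ge2$ the
same formula holds with $\beta$ in place of $\alpha$, and the count has order
$n^{5/2}$. If instead $a=1$ and $b\ge3$, then $D_\tau(132)=1$ and the order is
$n^2$.
\end{example}

\section{Proof of Theorems \ref{Tmain} and \ref{Trho}}

In the coupling of Section~\ref{Sbrown}, Lemma~\ref{Lcount} gives almost sure
convergence for all $\sigma$ at once. This proves \eqref{tmain} with the
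limits \eqref{Lambda}, which are positive by Lemma~\ref{Lpos}.

By \eqref{bound}, the normalized count is at most $2^k(H/\sqrt n)^{k-D}$. By
Lemma~\ref{Lab} it is therefore bounded in every $L^p$. Products of normalized
counts are thus uniformly integrable, and \eqref{tmom} follows, with finite
limits.

If $\sigma=J_k$, then $D=k$ and \eqref{Lambda} equals $1/k!$. Otherwise $D<k$,
and $0<\Lambda_\sigma\le2^kH_\infty^{k-D}$ almost surely. The bridge $Z$ stays
in any ball around 0 with positive probability, so $\PP(H_\infty<\eps)>0$ for
every $\eps>0$. Hence $\Lambda_\sigma$ is not constant.

The existence and uniqueness of $\rho$ are in Lemma~\ref{Lmeasure}. Finally,
among the first $t$ letters of the word of $G$, the numbers of letters
$\mathsf y$ and $\mathsf x$ differ by $|\sum_iz_i(t)|\le H$. So the arc $p$
corresponding to the $i$th entry of $\pin$ satisfies
\[
|x_p-2i|\le H,\qquad |y_p-2(n+1-\pin(i))|\le H .
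\]
Since $H=o(n)$, the points in \eqref{far} are uniformly close to the points
$p/2n$, and \eqref{far} follows from Lemma~\ref{Lmeasure}. \qed

\section{Further comments}

Lemma~\ref{Lfield} shows that $|\fS_n(\tau)|=K_n(0,0)$, which equals
$|\fS_n(I_{d+1})|$ by \cite{Rains}. This agrees with the Wilf equivalence
proved in \cite{BWX}. All patterns \eqref{tau} of a given length are encoded
by the same field, and their limits are functionals of the same process $\xi$.
The pattern only selects the reference eigenvalue $\xi_b$ in \eqref{ab}.

For $\tau=132$, the moments of $\Lambda_\sigma$ can also be computed by the
recursions in \cite{J132}. We have no analogue of these for $d\ge3$.

Up to symmetry, Theorem~\ref{Tmain} settles two of the seven patterns of
length 4. The patterns $1234$, $1243$, $1324$, $1342$ and $2413$ are not
covered. For the first two, $\xi$ should again be relevant in view of
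\cite{HRS,HS}, but we do not know whether a statement of the form
\eqref{tmain}--\eqref{tmom} holds for every $\sigma$.

\end{document}
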